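# Estimating all heavy-tail exponents of a random vector through max self-similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy-tailed random vector in $\mathbb R^d$ has $d$ tail exponents. Almost every projection displays only the heaviest one, and the others are confined to unknown subspaces. We determine the minimax rates for estimating them in two models. In the first, block maxima scale according to an unknown matrix, which may have complex eigenvalues and Jordan blocks. A matrix version of the max-spectrum then recovers every exponent at the optimal univariate rate, provided that distinct exponents are separated. In the second, the data are an unknown linear mixture of Pareto-type sources with arbitrary dependence. The optimal rate for each exponent is then an explicit function of its two neighbours, and it is often polynomially slower. Both rates come with matching lower bounds, without logarithmic factors.

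## 1. Introduction

Insurance losses, asset returns and traffic loads are usually recorded as vectors, and each coordinate may mix sources with different tails. The heaviest source then governs every coordinate. The lighter ones still matter: they decide, for instance, whether some portfolio has finite variance.

For a random vector $X$ in $\mathbb R^d$, put
$$
\alpha(v)=\sup\{p\ge0:\mathbb E|\langle v,X\rangle|^p<\infty\},\qquad H(v)=1/\alpha(v).
$$
The sets $\{v:H(v)\le h\}$ are nested linear subspaces. Hence $H$ takes at most $d$ values on $\mathbb R^d\setminus\{0\}$. Counting each value according to the jump in dimension gives the *tail exponents* $H_1\ge\dots\ge H_d$. We wish to estimate them from independent copies $X(1),\dots,X(n)$.

The case $d=1$ is well understood. If
$$
\mathbb P\{|X|>x\}=cx^{-1/H}\big(1+O(x^{-\rho/H})\big),\tag{1.1}
$$
the estimator of Hill (1975) converges at the rate $n^{-\rho/(2\rho+1)}$ (Hall 1982). This rate is optimal (Hall and Welsh 1984; see also Drees 2001 and Novak 2014). Stoev, Michailidis and Taqqu (2006) estimate $H$ instead by the slope of the *max-spectrum*, the mean logarithm of block maxima as a function of the logarithm of the block size.

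Much less is known for $d\ge2$. Meerschaert and Scheffler (1999) proposed the estimators
$$
\frac{1}{2\ln n}\,\ln\lambda_i\Big(\sum_{t=1}^n X(t)X(t)^{\top}\Big),
$$
where $\lambda_i$ is the $i$th largest eigenvalue. These are consistent for the exponents $H_i>1/2$ in the domain of attraction of an operator stable law. Their accuracy is only logarithmic, since a change of units shifts them by a multiple of $1/\ln n$. Virta, Lietzén, Viitasaari and Ilmonen (2024) apply univariate estimators after unmixing the sources, assuming that a sufficiently accurate estimate of the unmixing matrix is available. We know of no earlier minimax theory for the problem.

We give two answers. Suppose first that maxima of blocks of size $m$ scale like $m^E$ for an unknown matrix $E$, with a remainder as in (1.1). If distinct exponents are separated, the minimax rate for *every* $H_i$ is
$$
n^{-\rho/(2\rho+1)}\tag{1.2}
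$$
(Theorems 4.1 and 4.2). Thus the rate is not affected by the subspaces being unknown.

Suppose next that $X=AZ$ with $A$ unknown, that the coordinates of $Z$ satisfy (1.1) with distinct exponents different from $1$, and that their dependence is arbitrary. The minimax rate for $H_i$ is then
$$
n^{-ab/(a+b)},\qquad a=\rho\wedge\frac{H_i-H_{i+1}}{1\vee H_{i+1}},\qquad b=\frac12\wedge\frac{H_{i-1}-H_i}{1\vee H_{i-1}},\tag{1.3}
$$
where a term involving $H_0$ or $H_{d+1}$ is omitted (Theorem 5.1). For example, take two sources with tail indices $3$ and $4$, and $\rho=1$. The rate for the lighter one is $n^{-1/3}$ in the first model and $n^{-1/13}$ in the second.

The scalar max-spectrum and the bias calculation in Lemma 3.1 are due to Stoev et al. (2006). Reading several scaling exponents from a matrix-valued spectrum parallels the wavelet method of Abry and Didier (2018) for operator fractional Brownian motion. We also use the inertia ellipsoid of convex geometry (see Milman and Pajor 1989) and the linear recurrences behind Prony's method.

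Section 2 defines the estimator and proves the stability result on which it rests. Section 3 bounds the error of the matrix max-spectrum. Sections 4 and 5 establish (1.2) and (1.3). Auxiliary results are in the Appendix.

## 2. Operator max self-similarity and tail exponent estimators

### 2.1. Definition and basic properties

The dimension $d$ is fixed. We write $t^E=\exp(E\ln t)$, and $\lesssim$ for an inequality up to a constant that depends only on the fixed parameters of the statement being proved.

**Definition 2.1.** Let $E$ be a real matrix whose eigenvalues have positive real parts. The vector $X$ is *asymptotically operator max self-similar* with exponent $E$ if
$$
\Lambda(v)=\lim_{t\to\infty}t\,\mathbb P\{|\langle v,t^{-E}X\rangle|>1\}
$$
exists in $(0,\infty)$ for every $v\ne0$.

Necessarily $\Lambda(t^{E^\top}v)=t\Lambda(v)$. The maximum of $m$ copies of $|\langle v,m^{-E}X\rangle|$ has the limiting distribution function $\exp\{-\Lambda(v/x)\}$. The definition is the part of operator regular variation (Meerschaert and Scheffler 2001) that concerns one-dimensional projections.

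Put $L=d(d+1)$. Given a block size $m$, let $k=\lfloor n/(2^Lm)\rfloor$. For each $l=0,\dots,L-1$, cut from the sample $k$ consecutive blocks $I_{l,1},\dots,I_{l,k}$. Their lengths are independent Poisson variables with mean $2^lm$, independent of the data. Random lengths remove a bias of order $1/m$. The max-spectrum in direction $v$ is
$$
Y_l(v)=\frac1k\sum_{j=1}^k\ln\max_{t\in I_{l,j}}|\langle v,X(t)\rangle|.\tag{2.1}
$$

Since $Y_l(sv)=Y_l(v)+\ln s$ for $s>0$, the set $\mathcal K_l=\{v:Y_l(v)\le0\}$ is star-shaped. We define the *matrix max-spectrum* by
$$
\widehat\Sigma_l=\Big(\frac1{\operatorname{vol}\mathcal K_l}\int_{\mathcal K_l}vv^\top\,dv\Big)^{-1}.\tag{2.2}
$$
Replacing $X$ by $AX$, with $A$ invertible, replaces $\widehat\Sigma_l$ by $A\widehat\Sigma_lA^\top$.

Set $\widehat S_l=\widehat\Sigma_0^{-1/2}\widehat\Sigma_l\widehat\Sigma_0^{-1/2}$, and choose a measurable minimizer
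$$
\widehat B\in\mathop{\rm argmin}_{B\in\mathbb R^{d\times d}}\ \sum_{l<L}\big\|B^l(B^l)^\top-\widehat S_l\big\|_F^2 .\tag{2.3}
$$
For a matrix $B$, let $\ell_1(B)\ge\dots\ge\ell_d(B)$ be the base-two logarithms of the moduli of its eigenvalues. Split the list $\ell_1(\widehat B),\dots,\ell_d(\widehat B)$ into groups wherever two consecutive terms differ by more than $1/\ln n$. The estimator $\widehat H_i$ is the mean of the group containing the $i$th term.

If the data run out, or a step is undefined, set the estimator to zero. We always take $n^\eta\le m\le n^{1-\eta}$ for some fixed $\eta>0$. The data then run out with exponentially small probability, so in proofs we cut the blocks from an infinite sample.

For $d=1$ we get $\widehat H=(Y_1(1)-Y_0(1))/\ln2$, the two-scale slope of the max-spectrum. For any $d$, a linear change of coordinates conjugates all the $\widehat S_l$ by one orthogonal matrix, and so leaves the spectra of the minimizers unchanged.

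### 2.2. The ideal case

In the absence of bias and noise, $\widehat S_l=B^l(B^l)^\top$ for a matrix $B$ similar to $2^E$. These products do not determine $B$: all orthogonal matrices give the same ones. The next result shows that they determine the moduli of its eigenvalues, with a Lipschitz bound at every spectral gap.

**Proposition 2.1.** *Fix $K,g>0$. There are $C,\vartheta,\delta_0>0$ with the following property. Let $B,B'$ be real matrices with $\|B\|,\|B^{-1}\|\le K$, and suppose that*
$$
\|B^l(B^l)^\top-B'^l(B'^l)^\top\|\le\delta\le\delta_0,\qquad 0\le l<L .
$$
**(a)** *Then $\max_i|\ell_i(B)-\ell_i(B')|\le C\delta^\vartheta$.*

**(b)** *If $r=d$ or $\ell_r(B)-\ell_{r+1}(B)\ge g$, then $\big|\sum_{i\le r}(\ell_i(B)-\ell_i(B'))\big|\le C\delta$.*

*Proof.* The case $l=1$ shows that $B'$ is bounded. The maps $S\mapsto BSB^\top$ and $S\mapsto B'SB'^\top$ act on the symmetric matrices, a space of dimension $L/2$. By the Cayley–Hamilton theorem, the product of their characteristic polynomials annihilates the sequence
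$$
D_l=B^l(B^l)^\top-B'^l(B'^l)^\top .
$$
This is a monic recurrence of order $L$ with bounded coefficients. Hence $\|D_l\|\le C^{l+1}\delta$ for all $l$.

Let $Q=\wedge^rB$ be the $r$th exterior power. Its spectral radius is the product of the $r$ largest eigenvalue moduli of $B$. The number $\varphi_l=\|Q^l\|_F^2$ is the sum of the principal minors of order $r$ of $B^l(B^l)^\top$. With primes denoting the same objects for $B'$, we obtain
$$
|\varphi_l-\varphi_l'|\le C^{l+1}\delta,\qquad l\ge0.\tag{2.4}
$$

*We first prove (a).* If $\delta=0$, then (2.4) and the spectral radius formula show that $Q$ and $Q'$ have the same spectral radius for every $r$. So $B$ and $B'$ have the same eigenvalue moduli. The ordered moduli are continuous semialgebraic functions of a matrix. Łojasiewicz's inequality (Section 7) therefore bounds their differences by $C\delta^\vartheta$. The moduli for $B$ are at least $1/K$, so we may take logarithms.

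*We now prove (b).* Let $\mathcal T(S)=QSQ^\top$ and
$$
R(z)=\operatorname{tr}\big((z-\mathcal T)^{-1}(I)\big).
$$
For large $|z|$ this equals $\sum_l\varphi_lz^{-l-1}$. By (2.4), $|R-R'|\lesssim\delta$ on a large fixed circle. Let $\chi,\chi'$ be the characteristic polynomials of $\mathcal T,\mathcal T'$. Then $\chi\chi'(R-R')$ is a polynomial, so it is $O(\delta)$ throughout the disc.

By the gap assumption, $Q$ has a simple eigenvalue of strictly largest modulus, which must be real. Thus $\mathcal T$ has the simple eigenvalue
$$
\mu=4^{\ell_1(B)+\dots+\ell_r(B)},
$$
and its other eigenvalues have modulus at most $2^{-g}\mu$. The residue of $R$ at $\mu$ is $w=\|\Pi\|_F^2\ge1$, where $\Pi$ is the leading spectral projection of $Q$.

By (a), for small $\delta_0$ the operator $\mathcal T'$ has a simple eigenvalue $\mu'$ close to $\mu$, and its other eigenvalues have modulus at most $2^{-g/2}\mu$. Consider the circle $|z-\mu|=\mu(1-2^{-g/2})/2$. It encloses only $\mu$ and $\mu'$, and $|\chi\chi'|$ is bounded below on it. So $|R-R'|\lesssim\delta$ on this circle. Integrating $R'-R$ and $(z-\mu)(R'-R)$ around it gives
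$$
|w'-w|\lesssim\delta,\qquad |w'(\mu'-\mu)|\lesssim\delta .
$$
Hence $|\mu'-\mu|\lesssim\delta$. $\Box$

## 3. Rates for the matrix max-spectrum

The following condition is the vector form of (1.1). It is meant to hold in each direction, uniformly.

**Condition 3.1.** There are a matrix $E$, with $\|E\|\le K$ and all eigenvalues of real part at least $1/K$, and a function $\Lambda$ such that $\Lambda(t^{E^\top}v)=t\Lambda(v)$ for $t>0$, $K^{-1}\le\Lambda\le K$ on the unit sphere, and
$$
\big|\mathbb P\{|\langle v,X\rangle|>1\}-\Lambda(v)\big|\le K\Lambda(v)^{1+\rho},\qquad v\ne0.\tag{3.1}
$$

Denote this class of laws by $\mathcal S(\rho,K)$. For $t\ge1$ we have $t^{1/(2K)}|v|\lesssim|t^{E^\top}v|\le t^K|v|$. So every orbit $\{t^{E^\top}v:t>0\}$ with $v\neq0$ meets the unit sphere, and
$$
|v|^{1/K}\wedge|v|^{2K}\ \lesssim\ \Lambda(v)\ \lesssim\ |v|^{1/K}\vee|v|^{2K}.\tag{3.2}
$$

Moreover, $\Lambda(v/x)\asymp1/t$ when $x=|t^{E^\top}v|$. Hence $H(v)=\lim_{t\to\infty}\ln|t^{E^\top}v|/\ln t$, and the tail exponents of $X$ are the real parts of the eigenvalues of $E$. Let $\mathcal S_g(\rho,K)$ be the subclass in which any two exponents are either equal or at least $g$ apart.

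We begin with scalar maxima.

**Lemma 3.1.** *Let $\xi\ge0$, let $M$ be the maximum of a Poisson$(m)$ number of copies of $\xi$, and put $\pi(x)=m\mathbb P\{\xi>x\}$. Fix $\zeta,\zeta'>0$, let $\omega=n^{-\zeta'}$, and suppose that*
$$
\pi(x)\lesssim x^{-\zeta}\quad(x\ge1),\qquad \pi(x)\gtrsim x^{-\zeta}\quad(\omega\le x\le1).\tag{3.3}
$$
*Put $\overline M=M\vee\omega$, and let $\overline Y$ be the mean of $k$ independent copies of $\ln\overline M$.*

**(a)** *The probability $\mathbb P\{M\le2\omega\}$ decays faster than any power of $n$. Also $\mathbb E\,\overline M^{-1}\lesssim1$, and*
$$
\mathbb P\{|\overline Y-\mathbb E\overline Y|>x\}\le2e^{-ck(x\wedge x^2)}.
$$

**(b)** *Let $\lambda$ be a nonnegative function satisfying (3.3) with $\omega$ replaced by $0$, and $\lambda(x)\lesssim x^{-C}$ for $x\le1$. If $|\pi-\lambda|\lesssim m^{-\rho}\lambda^{1+\rho}$ on $[\omega,\infty)$, then*
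$$
\mathbb E\overline Y=\int_0^\infty\big(1_{\{x>1\}}-e^{-\lambda(x)}\big)\frac{dx}x+O(m^{-\rho}).
$$

*Proof.* We have $\mathbb P\{M\le x\}=e^{-\pi(x)}$. This gives the first claim. It also gives $\mathbb P\{\overline M>x\}\lesssim x^{-\zeta}$ for $x\ge1$ and $\mathbb P\{\overline M\le x\}\le\exp(-cx^{-\zeta})$ for $x\le1$. So $\overline M^{-1}$ and $\overline M^{\zeta/2}$ have bounded means, and Bernstein's inequality completes (a).

For (b), write $\mathbb E\ln\overline M=\int_0^\infty(1_{\{x>1\}}-\mathbb P\{\overline M\le x\})\,dx/x$. The error is at most
$$
\int_0^\omega e^{-\lambda}\frac{dx}x+Cm^{-\rho}\int_\omega^\infty\lambda^{1+\rho}e^{-(\pi\wedge\lambda)}\frac{dx}x\lesssim m^{-\rho}.\qquad\Box
$$

**Proposition 3.1.** *To each law in $\mathcal S(\rho,K)$ there corresponds a positive definite matrix $\Sigma_*$, with $\|\Sigma_*^{\pm1}\|\lesssim1$, such that the following holds for large $n$ and $1\le p\le\ln n$. With probability at least $1-2e^{-p}$,*
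$$
\max_{l<L}\big\|(2^lm)^{-E}\,\widehat\Sigma_l\,(2^lm)^{-E^\top}-\Sigma_*\big\|\lesssim m^{-\rho}+\sqrt{pm/n}.\tag{3.4}
$$
*The bound and the required size of $n$ are uniform over the class.*

*Proof.* Put
$$
y(u)=\int_0^\infty\big(1_{\{x>1\}}-e^{-\Lambda(u/x)}\big)\frac{dx}x .
$$
Then $y(su)=y(u)+\ln s$, and $y$ is bounded on the unit sphere $\mathbb S$ by (3.2). Define $\Sigma_*$ by (2.2) with $\{y\le0\}$ in place of $\mathcal K_l$. This set lies between two fixed balls, so $\|\Sigma_*^{\pm1}\|\lesssim1$.

Fix $l$. By equivariance we may replace the data by $(2^lm)^{-E}X(t)$. For $u\in\mathbb S$, let $\xi=|\langle u,(2^lm)^{-E}X\rangle|$ and $\lambda(x)=\Lambda(u/x)$. With block size $2^lm$, relation (3.1) gives $|\pi-\lambda|\le Km^{-\rho}\lambda^{1+\rho}$. Take $\omega=n^{-\eta/(4K)}$. Then $\lambda\lesssim\sqrt m$ on $[\omega,\infty)$, so $\pi\asymp\lambda$ there. Thus Lemma 3.1 applies uniformly in $u$.

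We next remove the truncation. Outside an event of probability $n^{-2}$, all $n$ normalized observations have norm at most $n^{C}$, by (3.3) in the coordinate directions. Take a net of $\mathbb S$ with mesh $\omega n^{-C}$, which has polynomial size. By Lemma 3.1(a), with probability $1-O(n^{-2})$ every block maximum exceeds $2\omega$ at every point of the net. It then exceeds $\omega$ on all of $\mathbb S$, and $Y_l$ equals its truncated version $\overline Y_l$ there.

Let $e_l(u)=\overline Y_l(u)-y(u)$. Since $p\le\ln n$ and $k\gtrsim n^\eta$, Lemma 3.1 gives
$$
\|e_l(u)\|_{2p}\lesssim m^{-\rho}+\sqrt{p/k},\qquad\big\|e^{(d+2)|e_l(u)|}\big\|_{2p}\lesssim1 .
$$
By the inequalities of Hölder and Minkowski, the variable
$$
\Delta=\sum_{l<L}\int_{\mathbb S}\big(e^{(d+2)|e_l(u)|}-1\big)\,du
$$
satisfies $\|\Delta\|_p\lesssim m^{-\rho}+\sqrt{p/k}$. It exceeds $e\|\Delta\|_p$ with probability at most $e^{-p}$.

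Finally, polar coordinates give
$$
\operatorname{vol}\mathcal K_l=\frac1d\int_{\mathbb S}e^{-dY_l(u)}du,\qquad
\int_{\mathcal K_l}vv^\top dv=\frac1{d+2}\int_{\mathbb S}uu^\top e^{-(d+2)Y_l(u)}du .
$$
Replacing $Y_l$ by $y$ changes each integral by $O(\Delta)$. This proves (3.4). $\Box$

**Examples.**

* For $d=1$, Condition 3.1 is (1.1).

* *(Operator Pareto laws.)* Let $\mathbb P\{T>t\}=1/t$ for $t\ge1$. Let $\Theta$ be bounded, independent of $T$, and not carried by a proper subspace. Then $X=T^E\Theta$ satisfies Condition 3.1 for every $\rho$ and a suitable $K$, with
$$
\Lambda(v)=\int_0^\infty\mathbb P\{|\langle v,t^E\Theta\rangle|>1\}\,t^{-2}dt .
$$
Only $t\gtrsim1/\Lambda(v)$ contributes to the integral. So the condition persists if the law of $(T,\Theta)$ is multiplied by a density $1+O(T^{-\rho})$.

* *(Independent sources.)* Let $X=AZ$, with $A$ invertible and independent $Z_i$ satisfying (1.1). Take $\Lambda(v)=\sum_ic_i|(A^\top v)_i|^{1/H_i}$. Two terms of $\langle A^\top v,Z\rangle$ exceed $\epsilon$ in modulus with probability $O(\Lambda^2\epsilon^{-2/H_d})$. Otherwise the sum is within $d\epsilon$ of its largest term. Optimizing in $\epsilon$ gives (3.1) with $\rho\wedge H_d/(H_d+2)$ in place of $\rho$.

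## 4. Asymptotic properties of the estimators

**Theorem 4.1.** *Fix $\rho,K,g,\eta$. There is a constant $C$ such that, for all large $n$, all $m\in[n^\eta,n^{1-\eta}]$ and all $p\in[1,\ln n]$,*
$$
\sup_{\mathcal S_g(\rho,K)}\mathbb P\Big\{\max_i|\widehat H_i-H_i|>C\big(m^{-\rho}+\sqrt{pm/n}\big)\Big\}\le2e^{-p}.\tag{4.1}
$$
*In particular, $m=n^{1/(2\rho+1)}$ gives the rate $n^{-\rho/(2\rho+1)}$ for all $d$ exponents. With this $m$, the unpooled estimators $\ell_i(\widehat B)$ converge at some polynomial rate uniformly over the whole class $\mathcal S(\rho,K)$.*

*Proof.* Put $\delta=m^{-\rho}+\sqrt{pm/n}$ and work on the event (3.4). Let $\widetilde\Sigma=m^{-E}\widehat\Sigma_0m^{-E^\top}$. Both $\widehat\Sigma_0^{1/2}$ and $m^E\widetilde\Sigma^{1/2}$ are square-root factors of $\widehat\Sigma_0$. Hence
$$
\widehat\Sigma_0^{-1/2}=U\widetilde\Sigma^{-1/2}m^{-E}
$$
for an orthogonal matrix $U$. By (3.4),
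$$
\widehat S_l=B^l(B^l)^\top+O(\delta),\qquad B=U\widetilde\Sigma^{-1/2}\,2^E\,\widetilde\Sigma^{1/2}U^\top .
$$
Here $\|B^{\pm1}\|\lesssim1$ and $\ell_i(B)=H_i$. Since $\widehat B$ minimizes (2.3), Proposition 2.1 applies to $B$ and $\widehat B$, with a constant multiple of $\delta$.

Part (a) gives $\ell_i(\widehat B)=H_i+O(\delta^\vartheta)$, which is the last assertion. On $\mathcal S_g$ we have $\delta^\vartheta\ll1/\ln n\ll g$, so the groups are exactly the groups of equal exponents. Part (b), applied at the two ends of a group, shows that its sum has error $O(\delta)$. $\Box$

The block size can be chosen without knowing $\rho$, by the method of Lepski (1990).

**Corollary 4.1.** *Given $K,g$ and $0<\rho_0<\rho_1$, a single estimator has error $O_{\mathbb P}\big((\ln\ln n/n)^{\rho/(2\rho+1)}\big)$, uniformly over $\rho\in[\rho_0,\rho_1]$ and $\mathcal S_g(\rho,K)$.*

*Proof.* The constants above are uniform in $\rho\in[\rho_0,\rho_1]$. Take $\eta$ small, and let $m$ range over the powers of two in $[n^\eta,n^{1-\eta}]$. Put $p=2\ln\ln n$ and $r(m)=\sqrt{pm/n}$. Select the least $m$ such that
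$$
\|\widehat H(m)-\widehat H(m')\|_\infty\le4Cr(m')\quad\text{for all }m'\ge m .
$$
Let $m_*$ be the least grid point with $m^{-\rho}\le r(m)$. With probability $1-O(1/\ln n)$, the bound in (4.1) holds on the whole grid. The selected size is then at most $m_*$, and its error is at most $6Cr(m_*)$. $\Box$

The iterated logarithm is needed for adaptation already when $d=1$ (Carpentier and Kim 2015). We now show that the rate in Theorem 4.1 is optimal near every exponent matrix, and that separation cannot be dropped.

**Theorem 4.2.** **(a)** *Let the eigenvalues of $E$ have positive real parts, and let $g$ be less than every gap between distinct real parts. If $K$ is large enough, there is $c>0$ such that, for each $i$,*
$$
\liminf_{n\to\infty}\ \inf_{\widetilde H}\ \sup_{\mathcal S_g(\rho,K)}\mathbb P\big\{|\widetilde H-H_i|\ge cn^{-\rho/(2\rho+1)}\big\}\ge\tfrac14 .
$$
*The infimum is over all estimators. The supremum may be restricted to exponent matrices in any neighbourhood of $E$.*

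**(b)** *Over $\mathcal S(\rho,K)$ with $K$ large, the same bound holds for $i=1$ with the rate $n^{-\rho/(d(2\rho+1))}$.*

*Proof.* Let $m=n^{1/(2\rho+1)}$ and $\epsilon=c_0m^{-\rho}$, with $c_0\le1$. Let $D$ be a matrix such that
$$
\|s^{-E}Ds^E\|\lesssim(1+|\ln s|)^C,\qquad s>0.\tag{4.2}
$$
The matrix $W(s)=s^{-E}s^{E+\epsilon D}$ solves $dW/d\ln s=\epsilon s^{-E}Ds^EW$. By Gronwall's inequality,
$$
\|W(s)-I\|\lesssim\epsilon(1+|\ln s|)^{C+1}\tag{4.3}
$$
whenever the right-hand side is at most one. Put
$$
\Phi(t)=m^E(t/m)^{E+\epsilon D}=t^EW(t/m)=t^{E'}\Phi(1),\qquad E'=m^E(E+\epsilon D)m^{-E}.
$$
Then $E'\to E$ and $\Phi(1)\to I$.

Let $T$ have density $t^{-2}$ on $(1,\infty)$, and let $G$ be an independent standard normal vector. Define
$$
X=T^EG,\qquad X'=1_{\{T\le m\}}T^EG+1_{\{T>m\}}\Phi(T)G .
$$
Given $T$, both vectors are Gaussian. By (4.3), the squared Hellinger distance between their laws is at most a constant times
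$$
\int_m^\infty\epsilon^2(1+\ln(t/m))^{2C+2}\,t^{-2}dt\lesssim\epsilon^2/m=c_0^2/n.\tag{4.4}
$$

We verify Condition 3.1 for $X'$; taking $\epsilon=0$ covers $X$. Let $\psi(s)=\mathbb P\{s|G_1|>1\}$. Both $\psi(s)$ and $s\psi'(s)$ are $O(1\wedge s^N)$ for every $N$. The function
$$
\Lambda'(v)=\int_0^\infty\psi(|\Phi(t)^\top v|)\,t^{-2}dt
$$
is homogeneous with respect to $E'$, and is bounded above and below on the sphere.

Relation (3.1) is trivial if $\Lambda'(v)\ge1$. Otherwise write $v=t_0^{-E'^\top}u$ with $|u|=1$, so that $t_0\asymp1/\Lambda'(v)\ge1$. For $t\lesssim t_0$, the norm $|\Phi(t)^\top v|$ is at most a constant times a positive power of $t/t_0$. For $1\le t\le m$, the ratio $|t^{E^\top}v|/|\Phi(t)^\top v|$ tends to one uniformly, and it is $1+O(\epsilon(m/t)^\rho)$ by (4.3). Hence, with $N>1+\rho$,
$$
\big|\mathbb P\{|\langle v,X'\rangle|>1\}-\Lambda'(v)\big|
\lesssim\int_0^1\Big(\frac t{t_0}\Big)^N\frac{dt}{t^2}+\epsilon\int_1^m\Big(\frac mt\Big)^\rho\Big(1\wedge\frac t{t_0}\Big)^N\frac{dt}{t^2}\lesssim t_0^{-1-\rho}.
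$$

For (a), let $D$ be the spectral projection of $E$ for the eigenvalues with real part $H_i$. It commutes with $E$, so (4.2) holds, and $H_i'=H_i+\epsilon$.

For (b), take $E=I+J$, with $J$ the upper triangular nilpotent Jordan block, and $D=e_de_1^\top$. Then (4.2) holds, and $(J+\epsilon D)^d=\epsilon I$. The eigenvalues of $J+\epsilon D$ are the $d$th roots of $\epsilon$, so $H_1'=H_1+\epsilon^{1/d}$.

In both cases, (4.4) with small $c_0$ and the two-point bound of Section 7 finish the proof. $\Box$

Consistency requires neither a second-order condition nor a pure power normalization.

**Proposition 4.1.** *Let $A_t$ be invertible matrices such that, as $t\to\infty$,*
$$
A_t^{-1}A_{st}\to s^E,\qquad t\,\mathbb P\{|\langle u,A_t^{-1}X\rangle|>1\}\to\Lambda(u),
$$
*locally uniformly in $s>0$ and $u\ne0$. Suppose that $\Lambda$ is bounded above and away from zero on the sphere. Then, for any $m=m(n)\in[n^\eta,n^{1-\eta}]$, the $\widehat H_i$ converge in probability to the ordered real parts of the eigenvalues of $E$.*

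*Proof.* Iteration gives $\|A_t^{-1}A_{st}\|\le Cs^{1/\zeta}$ for $s\ge1$, large $t$, and some $\zeta>0$. Fix $|u|=1$ and put $\pi(x)=m\mathbb P\{|\langle u,A_m^{-1}X\rangle|>x\}$. Comparison with the level $sm$ gives $\pi(Cs^{1/\zeta})\lesssim1/s$. Comparison with the level $m/s$ gives $\pi(s^{-1/\zeta}/C)\gtrsim s$ for $1\le s\le\sqrt m$. So (3.3) holds uniformly in $u$ when $\zeta'$ is small.

Repeat the proof of Proposition 3.1, using dominated convergence in place of Lemma 3.1(b). This gives $A_{2^lm}^{-1}\widehat\Sigma_lA_{2^lm}^{-\top}\to\Sigma_*$ in probability. Since $A_{2^lm}=A_m(2^{lE}+o(1))$, Proposition 2.1(a) applies as in Theorem 4.1. Pooling changes each estimate by at most $d/\ln n$. $\Box$

## 5. Performance under arbitrary dependence

We now keep the power laws of the sources and drop all assumptions on their joint behaviour.

Fix $h_1>\dots>h_d>0$, none equal to $1$. Let $\mathcal M_n$ consist of the laws of $X=AZ$ with $\|A^{\pm1}\|\le K$ and
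$$
\big|\mathbb P\{|Z_l|>x\}-c_lx^{-1/H_l}\big|\le Kx^{-(1+\rho)/H_l},\qquad x\ge1,\quad l=1,\dots,d,\tag{5.1}
$$
where $K^{-1}\le c_l\le K$ and $|H_l-h_l|\le1/\ln n$. The tail exponents of $X$ are the $H_l$. The last restriction ensures that the rate (1.3) varies only by a bounded factor over the class.

Fix $i$, and put
$$
s_l=\frac{|h_l-h_i|}{1\vee h_l},\qquad a=\rho\wedge s_{i+1},\qquad b=\tfrac12\wedge s_{i-1},
$$
with $s_0=s_{d+1}=\infty$. Let
$$
m=n^{b/(a+b)},\qquad r_n=m^{-a}=(n/m)^{-b}=n^{-ab/(a+b)}.
$$

Choose $i-1$ observations spanning a parallelepiped of largest volume. Let $\widehat V$ be their span, with $\widehat V=\{0\}$ if $i=1$. Compute the scalar max-spectrum $Y_0,Y_1$ of the distances $\operatorname{dist}(X(t),\widehat V)$ as in (2.1), and set
$$
\check H_i=(Y_1-Y_0)/\ln2 .
$$

**Theorem 5.1.** **(a)** *Uniformly over $\mathcal M_n$, we have $\check H_i-H_i=O_{\mathbb P}(r_n)$.*

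**(b)** *If $K$ is large enough, there is $c>0$ such that*
$$
\liminf_{n\to\infty}\ \inf_{\widetilde H}\ \sup_{\mathcal M_n}\mathbb P\{|\widetilde H-H_i|\ge cr_n\}\ge\tfrac14 .
$$

*Proof of (a).* Fix $\epsilon>0$. Constants may depend on $\epsilon$.

*Step 1: the subspace.* Put $r=i-1$ and $W_l(t)=n^{-H_l}Z_l(t)$. By (5.1), $\max_{t\le n}|W(t)|\lesssim1$ with probability at least $1-\epsilon$.

Take a large constant $C_0$. For $l\le r$ and fixed $J>1$, consider the event
$$
|W_l|>J^{-lH_l},\qquad |W_j|\le C_0J^{-lH_j}\quad\text{for all }j\le r .
$$
By a union bound, its probability is at least
$$
\frac{J^l}n\Big(c_l-\sum_jc_jC_0^{-1/H_j}-o(1)\Big)\ge\frac{J^l}{2Kn}.
$$
So for large $J$, with probability at least $1-\epsilon$, each of these $r$ events occurs at some time $t_l\le n$.

In the expansion of $\det(W_j(t_l))_{l,j\le r}$, the diagonal term has modulus at least $J^{-\sum lH_l}$. The term of another permutation $\pi$ has modulus at most $C_0^rJ^{-\sum lH_{\pi(l)}}$. By the strict rearrangement inequality, the diagonal term dominates for large $J$. Thus this determinant is bounded away from zero.

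For any $r$ observations, the coordinate of the exterior product of the corresponding $Z(t)$ indexed by a set $I$ is $n^{\sum_{j\in I}H_j}$ times a bounded minor of $W$. For $I\ne\{1,\dots,r\}$ this is $o(n^{H_1+\dots+H_r})$. The selected tuple has volume $\gtrsim n^{H_1+\dots+H_r}$, so its leading minor of $W$ is bounded away from zero too. By Cramer's rule,
$$
\widehat V=A\Big\{z:\ z_j=\sum_{l<i}\Gamma_{jl}z_l\ \text{ for }j\ge i\Big\},\qquad|\Gamma_{jl}|\lesssim n^{H_j-H_l}.
$$

In particular, $\widehat\kappa=\operatorname{dist}(Ae_i,\widehat V)$ is bounded below. Subtracting from $X$ the point of $\widehat V$ with the same first $r$ source coordinates gives
$$
\Big|\frac{\operatorname{dist}(X,\widehat V)}{\widehat\kappa}-|Z_i|\Big|\le U:=C\Big(\sum_{l>i}|Z_l|+\sum_{l<i}n^{H_i-H_l}|Z_l|\Big).\tag{5.2}
$$
This holds for all observations at once, with a deterministic $C$, with probability at least $1-2\epsilon$. The factor $\widehat\kappa$ cancels in $\check H_i$.

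*Step 2: the effect on the maxima.* Consider a block of mean size $m$; the case $2m$ is the same. Let $M^\pm$ and $U^*$ be the block maxima of $m^{-H_i}(|Z_i|\pm U)_+$ and $m^{-H_i}U$. Put
$$
\epsilon_l=m^{H_l-H_i}\quad(l>i),\qquad\epsilon_l=(m/n)^{H_l-H_i}\quad(l<i).
$$
By (5.1),
$$
m\mathbb P\{U>m^{H_i}x\}\lesssim\sum_{l\ne i}(\epsilon_l/x)^{1/H_l},\qquad x>0.\tag{5.3}
$$
The $\epsilon_l$ are polynomially small. Hence $m^{-H_i}(|Z_i|-U)_+$ satisfies (3.3) when $\zeta'$ is small. With probability tending to one, $M^->\omega$ in every block.

Split a block into two independent halves by fair coin tosses. Bound the contribution to $U^*$ from each half using the value of $M^-$ on the other half. Since $\ln(1+sx)\le(1\vee s)\ln(1+x)$, Lemma 3.1(a) gives
$$
\mathbb E\ln\frac{M^+\vee\omega}{M^-\vee\omega}\le\mathbb E\ln\Big(1+\frac{2U^*}{M^-\vee\omega}\Big)\lesssim\mathbb E\ln(1+U^*).
$$
By (5.3), and because $h_l\ne1$, the last expression is at most a constant times
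$$
\sum_{l\ne i}\int_0^\infty\Big(1\wedge\frac{\epsilon_l}x\Big)^{1/H_l}\frac{dx}{1+x}\lesssim\sum_{l\ne i}\epsilon_l^{1/(1\vee H_l)}\lesssim m^{-s_{i+1}}+(n/m)^{-s_{i-1}}.
$$
Here we used that $s_l$ increases as $l$ moves away from $i$ on either side.

By (5.2), the normalized block maxima of the distances and of $|Z_i|$ both lie between $M^-$ and $M^+$. By Lemma 3.1, the slope computed from the $|Z_i(t)|$ has error $O_{\mathbb P}(m^{-\rho}+k^{-1/2})$. Markov's inequality now gives
$$
\check H_i-H_i=O_{\mathbb P}\big(m^{-a}+(n/m)^{-b}\big).\qquad\Box\tag{5.4}
$$

*Proof of (b).* We construct two nearly equal laws $P,P'$ for $X$. Under $P$ the sources are the coordinates of $X$. Under $P'$ the $i$th source is a sheared coordinate $X_i'$, with a different exponent.

*Step 1: the two tails.* Write $\alpha=1/h_i$, $\alpha_l=1/h_l$, $x_0=m^{h_i}$ and $x_*=n^{h_i}$. We use small constants $c_0\ll c_1\ll c_2\ll1$, chosen from right to left. Put $\delta=c_0r_n$.

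On $(1,\infty)$ let
$$
f(x)=c_2\alpha x^{-\alpha-1},\qquad f_\delta(x)=f(x)(x/x_0)^{-\delta}.
$$
If $a<\rho$, let $\tilde f=f_\delta$. If $a=\rho$, let $\tilde f=f$ on $(1,x_0]$ and $\tilde f=f_\delta$ on $(x_0,\infty)$. In the second case, for $x\le x_0$,
$$
|\tilde f-f_\delta|\lesssim\delta\ln(x_0/x)f\lesssim\delta(x_0/x)^{\alpha\rho}f=c_0x^{-\alpha\rho}f .
$$
Since $x_0^\delta\to1$, in both cases the tail with density $\tilde f$ satisfies (5.1) with exponent $1/(\alpha+\delta)$. The difference $\sigma=\tilde f-f$ satisfies
$$
|\sigma(x)|\lesssim e(x):=\delta\,(1+|\ln(x/x_0)|)\,x^{-\alpha-1}.
$$

Call $l=i+1$ *active* if $a<\rho$, and then set $\theta_l=1$ and $I_l=(1,x_0]$. Call $l=i-1$ active if $b<1/2$, and then set $\theta_l=n^{h_i-h_l}$ and $I_l=(x_0,x_*]$. Define
$$
X_i'=X_i+\sum_{l\text{ active}}V_l,\qquad V_l=\theta_lX_l .
$$
This shear and its inverse are bounded. We shall arrange the following.

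* On $(1,\infty)$, $|X_i|$ has density $f$ under $P$, and $|X_i'|$ has density $\tilde f$ under $P'$.
* Under both laws, each active $|V_l|$ has density $w_l(z)=c_1\alpha_l\theta_l^{\alpha_l}z^{-\alpha_l-1}$ on $(\theta_l,\infty)$.

The remaining coordinates are taken to be independent Pareto variables with exponents $h_l$, the same under both laws. Then $P,P'\in\mathcal M_n$ for large $K$. Each law will be a sum of measures on which at most one $V_l$ is nonzero.

*Step 2: changing the tail by the shear.* Fix an active $l$, and let $q(x)=\theta_lx^{h_l/h_i-1}$. Then $q\le1$ on $[1,\sup I_l]$. Set $z(x)=xq(x)$ if $h_l<1$, and $z(x)=x$ if $h_l>1$. In both cases $(\theta_l/z(x))^{\alpha_l}\le x^{-\alpha}$ on this interval, and
$$
\Big(\frac{\theta_l}{z(x)}\Big)^{\alpha_l}\frac{z(x)}x=x^{-\alpha}q(x)^{1/(1\vee h_l)}=r_n\,x^{-\alpha}(x/x_0)^{\pm\alpha s_l}.\tag{5.5}
$$
The sign is $+$ for $l=i-1$ and $-$ for $l=i+1$.

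Apply Lemma 7.1 to $\sigma1_{I_l}$. It gives a map $\tau$ and a signed density $\nu$ such that $\nu-\tau_*\nu=\sigma1_{I_l}$ on $(1,\infty)$, and
$$
|\nu(x)|z(x)\lesssim\delta\,(1+|\ln(\bar x/x_0)|)\,\bar x^{-\alpha},\qquad\bar x=x\vee\inf I_l .
$$
On $I_l$, the power $(x/x_0)^{\pm\alpha s_l}$ dominates the logarithmic factor. So the last bound is at most $Cc_0$ times (5.5). For $l=i-1$ this remains true below $x_0$, because $s_l<1$ makes (5.5) decreasing. Hence
$$
|\nu(x)|\lesssim\frac{c_0}x\Big(\frac{\theta_l}{z(x)}\Big)^{\alpha_l}\le c_0x^{-\alpha-1}.\tag{5.6}
$$

Under both $P$ and $P'$, put mass $\nu^+(x)dx$ at $(X_i,X_i')=(\tau(x),x)$ and mass $\nu^-(x)dx$ at $(X_i,X_i')=(x,\tau(x))$, with $V_l=X_i'-X_i$. On $(1,\infty)$, the density of $|X_i'|$ on this piece minus that of $|X_i|$ is exactly $\sigma1_{I_l}$.

By (5.6) and (7.1), the density of $|X_i|$ on this piece is $O(c_0x^{-\alpha-1})$. The density of $|V_l|$ is $O(c_0\theta_l^{\alpha_l}z^{-\alpha_l-1})$, and is therefore at most $w_l$. Values of $|V_l|$ below $\theta_l$ are unrestricted.

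*Step 3: completing the margins.* Place the unused part of $w_l(z)dz$ at
$$
V_l=z,\qquad X_i=-z/2,\qquad X_i'=z/2,
$$
where $|X_i|=|X_i'|$. There is one exception. For $l=i-1$ and $z>x_*$, take $V_l=z$ with $X_i=0$ under $P$ and $X_i'=0$ under $P'$. This exceptional piece has mass $c_1/n$.

Let $u$ be the density of $|X_i|$ on $(1,\infty)$ contributed by the common pieces so far. We have
$$
u(x)\lesssim(c_0+c_1)x^{-\alpha-1}1_{\{x\le x_*\}}+c_1x^{-\alpha_{i+1}-1},
$$
where the last term is present only if $i+1$ is active. Since $x_*^\delta\to1$ and $\alpha_{i+1}>\alpha+\delta$, it follows that $u\le(f\wedge\tilde f)/2$.

Let $\sigma_0$ be the part of $\sigma$ outside the active intervals. With all $V_l=0$, add density $f-u$ for $X_i$ on $(1,\infty)$ under $P$, and density $f-u+\sigma_0$ under $P'$. Both are nonnegative. Put the remaining mass, which is at least $1/2$, at $X_i=V_l=0$. All the margins required in Step 1 now hold.

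*Step 4: the distance between the laws.* If $b<1/2$, then $\sigma_0$ is supported on $(x_*,\infty)$. The total variation distance between $P$ and $P'$ is then $O(c_2/n)$.

If $b=1/2$, there is no exceptional piece, and $\sigma_0$ is supported on $(x_0,\infty)$. Since $u\le(f\wedge\tilde f)/2$, the squared Hellinger distance is at most a constant times
$$
\int_{x_0}^\infty\big(f^{1/2}-\tilde f^{1/2}\big)^2dx+\Big(\int\sigma_0\Big)^2\lesssim\frac{\delta^2}m=\frac{c_0^2}n .
$$

In both cases the two-point bound applies. The two values of $H_i$ differ by $1/\alpha-1/(\alpha+\delta)\asymp r_n$. $\Box$

**Remarks.**

1. The two neighbours act at opposite ends of the max-spectrum. The lighter source disturbs small blocks and acts as a second-order term. The heavier source disturbs large blocks, because its direction is learned only from the sample maxima.

2. If all sources have finite variance, then $b<1/2$ for every $i\ge2$. No exponent other than the heaviest can then be estimated at the univariate rate.

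3. When $a<\rho$, all sources in the lower bound have exactly Pareto tails. The slow rate is caused entirely by the unknown mixing and dependence.

4. The vector $h$ need not be known. The proof of (5.4) works for every $m\in[n^\eta,n^{1-\eta}]$. Using $m=\sqrt n$ on half of the sample gives a pilot with error $o_{\mathbb P}(1/\ln n)$, which is enough to choose $m$ for the other half.

5. Step 1 of part (a) needs only a volume within a fixed factor of the largest. It therefore suffices to select, repeatedly, the observation farthest from the span of those already chosen (Çivril and Magdon-Ismail 2009). For fixed $d$, this computes $\check H_i$ in $O(n)$ operations.

## 6. Concluding remarks

The accuracy with which the tail exponents of a vector can be estimated depends on whether its maxima are jointly self-similar. If they are, every exponent is available at the univariate rate, in any coordinate system and without knowledge of the hidden subspaces. If only the sources follow power laws, the best rate is (1.3). Both rates are attained by the max-spectrum.

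Some questions are left open. We have not derived limit distributions, so (4.1) yields only conservative confidence intervals. The constants have not been optimized, and their growth with $d$ may be severe. Finally, without separation the minimax rate on $\mathcal S(\rho,K)$ is polynomial and no faster than $n^{-\rho/(d(2\rho+1))}$, but its exact exponent is not determined here.

## 7. Appendix: auxiliary results

We use two standard facts.

*Łojasiewicz's inequality* (Bochnak, Coste and Roy 1998, Corollary 2.6.7). If $F,G$ are continuous semialgebraic functions on a compact semialgebraic set, and $G$ vanishes wherever $F$ does, then $|G|\le C|F|^\vartheta$ for some $C,\vartheta>0$.

*The two-point bound* (Tsybakov 2009, Chapter 2). Suppose that the squared Hellinger distance or the total variation distance between $P$ and $P'$ is at most $c/n$, for a small absolute constant $c$. If a parameter differs by $\Delta$ between the two laws, then any estimator based on $n$ observations errs by at least $\Delta/2$ with probability at least $1/4$ under one of them.

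The last lemma produces a prescribed change of density by steps of a prescribed length. We write $\tau_*\nu$ for the image of $\nu$ under $\tau$.

**Lemma 7.1.** *Let $z(x)=\theta x^\kappa$, with $\theta,\kappa>0$, satisfy $z(x)\le x$ on $[1,x_2]$. Let $\sigma$ be a signed density supported on $(x_1,x_2]$, where $1\le x_1<x_2<\infty$. Suppose that $|\sigma|\lesssim e$, where $e$ is positive and $e(x)\asymp e(x')$ whenever $x\asymp x'$. Then there is a map $\tau$ on $[1,x_2]$ with*
$$
\tau(x)\asymp x,\qquad\tau'(x)\asymp1,\qquad x-\tau(x)\asymp z(x),\qquad1-\tau'(x)\asymp z(x)/x,\tag{7.1}
$$
*and a signed density $\nu$ on $(1,x_2]$ such that*
$$
\nu-\tau_*\nu=\sigma\ \text{ on }(1,\infty),\qquad|\nu(x)|z(x)\lesssim\int_{x\vee x_1}^\infty e .
$$
*The constants do not depend on $\theta,x_1,x_2$.*

*Proof.* Let $\tau$ be the time-one map of $\dot x=-z(x)$. If $\kappa\ge1$, then $z(x)\le x$ on $(0,x_2]$, so $\tau(x)\ge x\exp(-1)$. If $\kappa<1$, then $\theta\le1$ and
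$$
\tau(x)^{1-\kappa}=x^{1-\kappa}-(1-\kappa)\theta\ge\kappa x^{1-\kappa}.
$$
In both cases $\tau(x)\asymp x$, and so $x-\tau(x)\asymp z(x)$. The identity $\tau'(x)=z(\tau(x))/z(x)=(\tau(x)/x)^\kappa$ gives the rest of (7.1).

In the coordinate $y=\int_1^xdx'/z(x')$, the map $\tau$ is the translation $y\mapsto y-1$, and $\sigma$ has density $\tilde\sigma=\sigma z$. For $y>0$, let $\nu$ have density
$$
\tilde\nu(y)=\sum_{j\ge0}\tilde\sigma(y+j).
$$
Then $\tilde\nu(y)-\tilde\nu(y+1)=\tilde\sigma(y)$, which is the required identity.

The function $ez$ varies by a bounded factor over a unit step in $y$. So each nonzero term of the sum is at most a constant times the integral of $ez$ over the preceding step. Therefore
$$
|\nu(x)|z(x)=|\tilde\nu(y)|\lesssim\int_{\tau(x\vee x_1)}^\infty e\lesssim\int_{x\vee x_1}^\infty e .\qquad\Box
$$

## References

Abry, P. and Didier, G. (2018). Wavelet estimation for operator fractional Brownian motion. *Bernoulli* **24**, 895–928.

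Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.

Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. *Statist. Sinica* **25**, 1133–1144.

Çivril, A. and Magdon-Ismail, M. (2009). On selecting a maximum volume sub-matrix of a matrix and related problems. *Theoret. Comput. Sci.* **410**, 4801–4811.

Drees, H. (2001). Minimax risk bounds in extreme value theory. *Ann. Statist.* **29**, 266–294.

Hall, P. (1982). On some simple estimates of an exponent of regular variation. *J. Roy. Statist. Soc. B* **44**, 37–42.

Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* **12**, 1079–1084.

Hill, B. M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* **3**, 1163–1174.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35**, 454–466.

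Meerschaert, M. M. and Scheffler, H.-P. (1999). Moment estimator for random vectors with heavy tails. *J. Multivariate Anal.* **71**, 145–159.

Meerschaert, M. M. and Scheffler, H.-P. (2001). *Limit Distributions for Sums of Independent Random Vectors*. Wiley.

Milman, V. D. and Pajor, A. (1989). Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space. *Lecture Notes in Math.* **1376**, 64–104.

Novak, S. Y. (2014). Lower bounds to the accuracy of inference on heavy tails. *Bernoulli* **20**, 979–989.

Stoev, S. A., Michailidis, G. and Taqqu, M. S. (2006). Estimating heavy-tail exponents through max self-similarity. arXiv:math/0609163.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Virta, J., Lietzén, N., Viitasaari, L. and Ilmonen, P. (2024). Latent model extreme value index estimation. *J. Multivariate Anal.* **202**.
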